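\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Pui}[1]{\{\!\{#1\}\!\}}

\title{Four sprays cover three-dimensional space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that $\RR^3$ is the union of four sprays, that is, of four sets each of which meets every sphere about a fixed center in finitely many points. The number is optimal. This answers a question of Schmerl in dimension three and confirms a prediction of Andretta and Izmestiev. Any quadruple of centers outside a fixed algebraic hypersurface will do. We use o-minimality to turn the problem into a first-order one, which we solve by studying poles of algebraic functions.
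\end{abstract}

\maketitle

\noindent
{\small \emph{Mathematics Subject Classification 2020.} 03E05 (Primary); 03C64, 14P20, 51M05 (Secondary).}

\section{Introduction}

In this paper we apply tame geometry to determine how many sprays are needed to cover $\RR^3$.

A \emph{spray} with center $c\in\RR^d$ is a set that has finite intersection with every sphere centered at $c$. Schmerl~\cite{sch03} introduced the notion, in the tradition of the decompositions of Sierpi\'nski and Kuratowski. De la Vega~\cite{dlv09} covered the plane by three sprays in ZFC, and Schmerl~\cite{sch10} showed that any three non-collinear centers can be used. He then asked how many sprays are needed in higher dimensions~\cite[Question 2.4]{sch12}. Three sprays never cover $\RR^3$~\cite{sch12}, while $2n+3$ do if $2^{\aleph_0}\leq\aleph_n$, by a theorem of Erd\H{o}s, Jackson and Mauldin~\cite{ejm}. Andretta and Izmestiev~\cite{ai} proved that $2n+3$ is optimal for coplanar centers, and that countably many sprays suffice in ZFC. They left open whether four sprays with non-coplanar centers can cover $\RR^3$, and predicted a positive answer in ZFC.

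Our main result (Theorem~\ref{thm:main}) gives this answer. There is a non-zero integer polynomial $\Delta$ in twelve variables such that, whenever $\Delta(c_1,c_2,c_3,c_4)\neq0$, the space $\RR^3$ is the union of four sprays centered at $c_1,\dots,c_4$. No assumption is made on the continuum. Unlike in the plane, affine independence of the centers is not enough (Example~\ref{ex:tripod}).

Our strategy resembles the one by which And\'ujar Guerrero~\cite{ag} showed that separability and second-countability are first-order in o-minimal expansions of $(\RR,<)$. A statement about cardinalities is matched, using sets of full dimension, with the absence of a definable configuration. Both this condition and its negation are witnessed by formulas, so the condition is definable in families. Our configurations are called \emph{nets}. The reduction of covering problems to configurations of this kind is due in substance to de la Vega~\cite{dlv15} and Schmerl~\cite{sch12,sch18}, who noted that it makes the question answerable in principle. We include a proof of the version that we need.

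The new ingredient is Theorem~\ref{thm:no-net}: a tetrahedron whose angles satisfy countably many irrationality conditions admits no net. Definability in families then replaces these conditions by a single polynomial inequation. The proof treats a net as an algebraic function of four variables and examines its places, a technique familiar in distance geometry from the proof of the bellows conjecture in~\cite{csw}. The distinction between fixed and movable singularities is borrowed from the classical theory of differential equations.

Section~\ref{sec:prelim} collects notation and standard facts. Section~\ref{sec:nets} introduces nets and generic tetrahedra, and Section~\ref{sec:equiv} relates nets to coverings. The main results are proved in Section~\ref{sec:main}. In Section~\ref{sec:conj} we propose a description of the exceptional tetrahedra.

\section{Preliminaries}\label{sec:prelim}

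\subsection{Conventions and terminology}

``Definable'' means definable in a real closed field. The dot product is always bilinear, also over fields containing $\CC$. Given $c=(c_1,\dots,c_4)$ we write $r_i(y)=(y-c_i)\cdot(y-c_i)$.

Let $c$ be a \emph{tetrahedron}, i.e. an affinely independent quadruple in $\RR^3$. Let $\lambda_i$ be its barycentric coordinates and put $w_i=-\frac12\nabla\lambda_i$, a normal to the face opposite $c_i$. Then
\begin{equation}\label{eq:bary}
y=\sum_i r_i(y)w_i+\text{const},\qquad \sum_i\lambda_i(y)(y-c_i)=0.
\end{equation}
Substituting the first identity into $r_1(y)$ shows that each $r_i(y)$ satisfies a monic quadratic equation over the $\RR$-algebra generated by the other three. So \emph{$y$ is integral over any three of the $r_i(y)$}.

The \emph{coordinates of the edge $c_ic_j$} are defined as follows. Let $L$ be its length, extend $e=(c_j-c_i)/L$ to a real orthonormal basis $e,e',e''$, and put
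\[
n^\pm=e'\pm\sqrt{-1}\,e'',\qquad h=e\cdot(y-c_i),\qquad u^\pm=n^\pm\cdot(y-c_i).
\]
They satisfy
\begin{equation}\label{eq:edge}
h=\frac{r_i-r_j+L^2}{2L},\qquad u^+u^-=r_i-h^2=r_j-(h-L)^2.
\end{equation}

A vector $A\neq0$ is \emph{isotropic} if $A\cdot A=0$. Such a vector is never orthogonal to two independent vectors of $\RR^3$. Orthogonal isotropic vectors are proportional. The isotropic vectors orthogonal to $e$ are the multiples of $n^+$ and of $n^-$.

\begin{fact}[Sierpi\'nski, Kuratowski~\cite{kur}]\label{fact:kur}
Let $I$ be a set and $m\geq1$. If $I^m$ is the union of $m$ sets, the $i$-th of which is finite on each line in direction $i$, then $|I|<\aleph_{m-1}$.
\end{fact}

\subsection{O-minimal preliminaries}

Let $M$ be a real closed field, $c$ a finite tuple in $M$, and $\Omega$ a transcendence basis of $M$ over $\QQ(c)$. The \emph{support} of a tuple $y$ is the least $S\subseteq\Omega$ such that $y$ is algebraic over $\QQ(c,S)$. Supports are finite, and only countably many tuples have a given support. The following is a standard consequence of cell decomposition~\cite{dries}.

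\begin{fact}\label{fact:generic}
Let $b=(b_1,\dots,b_l)$ be distinct elements of $\Omega$. Every $c$-definable subset of $M^l$ containing $b$ contains an open box around $b$. Every tuple $y$ with support in $\{b_1,\dots,b_l\}$ equals $G(b)$ for a $c$-definable map $G$ that is $C^1$ near $b$. Moreover $\partial_aG(b)\neq0$ if and only if $b_a$ is in the support of $y$.
\end{fact}

\subsection{Valuations}

Valuations are trivial on $\CC$ and are written multiplicatively. For a vector, $|\cdot|$ is the largest value of a coordinate, and \emph{bounded} means $|\cdot|\leq1$. We write $K\Pui{s}$ for the field of Puiseux series over $K$.

\begin{fact}\label{fact:puiseux}
Let $K\supseteq\CC$ be algebraically closed and let $F$ be an algebraic closure of $K(t)$.
\begin{enumerate}[(1)]
\item Given $y\in F\setminus K$, there is a valuation of $F$, trivial on $K$, at which $y$ has any prescribed residue in $K\cup\{\infty\}$.
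\item Every non-trivial valuation of $F$ that is trivial on $K$ comes from a $K$-embedding $F\subseteq K\Pui{s}$. Here $s=t-\tau$, where $\tau$ is the residue of $t$, or $s=1/t$ if $\tau=\infty$.
\item A derivation of $F$ that preserves $K$ and annihilates $s$ acts on these series coefficientwise.
\end{enumerate}
\end{fact}

For a field $k$ we put
\[
R_k=\bigcup_N k[[s^{1/N},z^{1/N}]][(sz)^{-1}].
\]
This ring is integrally closed, being a directed union of unique factorization domains.

\section{Geometric definitions and basic results}\label{sec:nets}

In this section we define nets, and we study those in which one variable acts by rotations.

\begin{definition}
Let $M$ be real closed and $c\in(M^3)^4$. A \emph{grid} for $c$ is a map $g:I_1\times\dots\times I_4\to M^3$ such that, for each $i$ and on each line in direction $i$, the map $g$ is injective and $r_i\circ g$ is constant. It is a \emph{$k$-grid} if every $I_i$ has $k$ elements. It is a \emph{net} if the $I_i$ are non-empty open intervals and $g$ is definable.
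\end{definition}

The next example illustrates how such maps obstruct coverings.

\begin{example}\label{ex:tripod}
Let $c_1,c_2,c_3$ be the standard basis and $c_4=0$. For $t\in(0,1)^3$ put
\[
g(t)=\bigl(\sqrt{1+t_2-t_3},\ \sqrt{1+t_3-t_1},\ \sqrt{1+t_1-t_2}\bigr).
\]
Then $r_4\circ g=3$, and $r_i\circ g$ does not depend on $t_i$ for $i\leq3$. Pulling back along $g$ and using Fact~\ref{fact:kur}, we see that a covering by sprays with these centers implies the continuum hypothesis.
\end{example}

\begin{definition}\label{def:generic}
A tetrahedron is \emph{generic} if the following hold for every numbering of its vertices.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item No two edges are orthogonal.
\item The dihedral angles are not in $\QQ\pi$.
\item The angles subtended by $c_1c_2$ at $c_3$ and at the foot of the altitude from $c_4$ are, together with $\pi$, linearly independent over $\QQ$.
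\item The angle between the projections of $w_3$ and $w_4$ to $(c_4-c_3)^\perp$ is not in $\QQ\pi$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:dense}
The generic tetrahedra are dense in $\RR^{12}$.
\end{lemma}
\begin{proof}
The tetrahedra satisfying (G1) form a dense open set, on which all the above angles are defined. The squared cosines of the angles in (G2) and (G4) are non-constant rational functions of $c$. For (G4), note that the projections are parallel exactly when $c_1c_2\perp c_3c_4$. The two angles in (G3) can be varied independently, by moving $c_3$ within its face plane and by moving $c_4$. So the remaining exceptions lie in countably many definable sets of dimension less than $12$. These cover no open box~\cite[Lemma 4.8]{ag}.
\end{proof}

\begin{lemma}\label{lem:rotation}
Let a line $\ell$ and points $d,d'\in\RR^3$ not be coplanar. Let $g(s,t,t')$ be an analytic map from an open box to $\RR^3$, injective in each variable. Suppose that the $s$-curves lie on circles with axis $\ell$, that the distance from $g$ to $d$ does not depend on $t$, and that the distance to $d'$ does not depend on $t'$. Then the planes $(\ell,d)$ and $(\ell,d')$ are perpendicular, and $\ell\perp d-d'$.
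\end{lemma}
\begin{proof}
Let $(h,\rho,\theta)$ be the height, radius and angle of $g$ in cylindrical coordinates about $\ell$. Thus $h$ and $\rho>0$ do not depend on $s$. Let $(a,b,\alpha)$ be the coordinates of $d$. The squared distance from $g$ to $d$ is $2b(B-\rho\cos(\theta-\alpha))$, where $B=((h-a)^2+\rho^2+b^2)/2b$. Differentiating in $t$ we obtain, on a smaller box,
\[
\theta_t=\Theta:=\frac{p\cos(\theta-\alpha)-q}{\sin(\theta-\alpha)},\qquad p=\frac{\rho_t}{\rho},\quad q=\frac{B_t}{\rho}.
\]
If $p$ and $q$ vanished identically then $\rho$, $\theta$ and $(h-a)^2$ would not depend on $t$, against injectivity. So we may assume that $(p,q)\neq(0,0)$ everywhere. We use primes for the corresponding objects attached to $d'$ and $t'$.

Regard $\Theta$ and $\Theta'$ as functions of $(t,t',\theta)$. Equality of mixed derivatives gives
\[
\Theta_{t'}+\Theta'\Theta_\theta=\Theta'_t+\Theta\Theta'_\theta .
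\]
For fixed $(t,t')$ this holds on an interval of values of $\theta$, hence as an identity of meromorphic functions. Put $\kappa=\cos(\alpha-\alpha')$, so that $\kappa^2\neq1$. Only $\Theta'\Theta_\theta$ could have a double pole at $\alpha$ or $\alpha+\pi$. Therefore
\[
(p-q)(\kappa p'-q')=0=(p+q)(\kappa p'+q').
\]
Equivalently, $\kappa pp'+qq'=0$ and $pq'+\kappa qp'=0$. By symmetry $qp'+\kappa pq'=0$, and so $pq'=qp'=0$. If $q\neq0$ we get $p'=0$ and then $q'=0$, which is excluded. Hence $q=0$, and likewise $q'=0$. It follows that $pp'\neq0$ and $\kappa=0$, which is the first assertion.

Now $\rho\cos(\theta-\alpha)$ does not depend on $t$, and $\rho\cos(\theta-\alpha')$ does not depend on $t'$. Their squares add up to $\rho^2$, so $(\rho^2)_{tt'}=0$. From $B_t=B'_{t'}=0$ we derive that $((h-a)^2)_{tt'}=((h-a')^2)_{tt'}=0$. If $a\neq a'$ this gives $h_{tt'}=0$ and $h_th_{t'}=0$. But $(h-a)h_t=-\rho\rho_t\neq0$, and similarly $h_{t'}\neq0$. So $a=a'$.
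\end{proof}

\section{Equivalence with the covering property}\label{sec:equiv}

In this section we show that admitting a net is a first-order property of $c$, and that nets are the only obstruction to a covering. Supports are taken over $\QQ(c)$.

\begin{lemma}\label{lem:spread}
Let $y^1,\dots,y^k\in M^3$ be distinct points with the same support $\{b_1,\dots,b_l\}$, and let $I\subseteq\{1,2,3,4\}$. Suppose that for each $i\in I$ some $b_{a(i)}$ lies in the support of no $r_i(y^\nu)$, and that for $i\notin I$ the value $r_i(y^\nu)$ does not depend on $\nu$. Then $c$ admits a $k$-grid. If $I=\{1,2,3,4\}$ then it admits a net.
\end{lemma}
\begin{proof}
Write $y^\nu=G^\nu(b)$. By Fact~\ref{fact:generic} the following hold throughout a box around $b$. The values of the $G^\nu$ are distinct. Each $\partial_aG^\nu$ has a coordinate of constant non-zero sign. We have $\partial_{a(i)}(r_i\circ G^\nu)=0$ for $i\in I$, and $r_i\circ G^\nu$ does not depend on $\nu$ for $i\notin I$.

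Let $v_a$ be the $a$-th standard basis vector of $M^l$ and put
\[
g(t)=G^\nu\Bigl(b+\sum_{i\in I}t_iv_{a(i)}\Bigr),\qquad \nu\equiv\sum_{i\notin I}t_i\pmod k.
\]
Here $t_i$ ranges over a small interval around $0$ if $i\in I$, and over $\{1,\dots,k\}$ otherwise. This is a grid, and both assertions follow.
\end{proof}

Call an index $i$ \emph{tight} for a point $y$ if $r_i(y)$ and $y$ have the same support. By Lemma~\ref{lem:spread} with $k=1$, a point with no tight index yields a net.

\begin{proposition}\label{prop:families}
In any real closed field, $c$ admits a net if and only if it admits $k$-grids for all $k$. The set of such $c$ is definable without parameters.
\end{proposition}
\begin{proof}
A net restricts to $k$-grids. Conversely, if there are $k$-grids for all $k$, then some elementary extension contains a grid $g$ on $\omega_1\times\omega_2\times\omega_3\times\omega_4$. Let $T_i$ be the set of $t$ such that $i$ is tight for $g(t)$. It is countable on each line in direction $i$. So $|T_4|\leq\aleph_3$, and we may choose $t_4$ such that no point of $T_4$ ends in $t_4$. Next choose $t_3$ such that no point of $T_3$ ends in $(t_3,t_4)$, and so on. The resulting point $g(t)$ has no tight index. Hence there is a net in the extension, and by elementarity in the original field.

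The last assertion follows as in~\cite[Proposition 4.14]{ag}. Admitting a net is a disjunction of first-order conditions on $c$, one for each formula that might define it. Admitting all $k$-grids is a conjunction of such conditions. The two agree in every real closed field, so by compactness they are equivalent to a single formula.
\end{proof}

\begin{proposition}\label{prop:cover}
If $c\in(\RR^3)^4$ admits no net, then $\RR^3$ is the union of sprays centered at $c_1,\dots,c_4$. If $2^{\aleph_0}\geq\aleph_3$ then the converse holds.
\end{proposition}
\begin{proof}
The converse follows by pulling back along a net and applying Fact~\ref{fact:kur}.

Suppose that there is no net, so that every point has a tight index. For each support $S$, enumerate in order type $\omega$ the reals with support $S$. Given $y\in\RR^3$, choose a tight index $i$ for which $r_i(y)$ comes last in the relevant enumeration, and put $y$ in $X_i$.

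Assume that $r_i$ takes the same value at infinitely many points of $X_i$. These points all have the support of that value. By the choice of $i$, there are only finitely many possibilities for their tight indices $j$ and the corresponding values of $r_j$. There are also only finitely many possibilities for the supports of the other $r_j$. So infinitely many of the points agree in all these data, and Lemma~\ref{lem:spread} gives $k$-grids for all $k$. This contradicts Proposition~\ref{prop:families}. Hence each $X_i$ is a spray centered at $c_i$.
\end{proof}

\section{Generic tetrahedra}\label{sec:main}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:no-net}
A generic tetrahedron admits no net.
\end{theorem}

We first show that a net has neither movable poles (Proposition~\ref{prop:fixed}) nor movable branching (Proposition~\ref{prop:split}). This lets us compare poles in different variables. Since the net is real its poles come in conjugate pairs, and the comparison then leads to a contradiction.

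\subsection{The function field of a net}

Towards a contradiction, fix a net $x(t_1,\dots,t_4)$ for a generic tetrahedron $c$, and write $r_i=r_i(x)$. All the statements below remain valid after permuting the indices.

Shrinking the box, we assume that $x$ is analytic. The definable analytic functions on the box form a domain, whose fraction field is formally real and algebraic over $\RR(t_1,\dots,t_4)$. Adjoin $\sqrt{-1}$ to a real closure of this field. The result $F$ is an algebraic closure of $\CC(t_1,\dots,t_4)$, with a conjugation $y\mapsto\bar y$ that fixes $x$ and the $t_i$.

The partial derivatives $\partial_i$ extend uniquely to $F$. The kernel $K_i$ of $\partial_i$ is the algebraic closure of $\CC(t_j:j\neq i)$. We write $F_i$ and $F_{ij}$ for the algebraic closures of $\CC(t_i)$ and $\CC(t_i,t_j)$. We have $r_i\in K_i$ and $x\notin K_i^3$. Juxtaposition of subfields denotes their compositum.

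\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}[(1)]
\item $r_i\notin K_j$ for $i\neq j$.
\item For $j\leq3$, no non-zero $n\in F_j^3$ orthogonal to $c_2-c_1$ satisfies $n\cdot x\in K_4$.
\item The coordinates of $x$ lie in $K_1K_2K_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise the $t_j$-curves lie on circles with axis $c_ic_j$. Fixing $t_i$ and applying Lemma~\ref{lem:rotation} contradicts (G2).

(2) Suppose that $n$ exists. A $t_4$-curve lies on a sphere, so $\partial_4x\times\partial_4^2x$ is not identically zero, and it is proportional to $n$. Thus, on a smaller box, the $t_4$-curves lie on circles with a real axis $\ell(t_j)$. This axis passes through $c_4$ and lies in the plane $\Pi=c_4+(c_2-c_1)^\perp$.

Suppose that $\ell$ is not constant. Let $\{j,k,l\}=\{1,2,3\}$, $y=c_k-c_4$ and $y'=c_l-c_4$. By (G1), at most one line of $\Pi$ through $c_4$ is coplanar with $c_k$ and $c_l$. By Lemma~\ref{lem:rotation}, the direction $v$ of any other $\ell(t_j)$ satisfies
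\[
(y\cdot y')(v\cdot v)=(v\cdot y)(v\cdot y').
\]
This fails when $v\perp y$, so it holds for at most two directions in $\Pi$. Hence $\ell$ takes finitely many values, a contradiction.

So $\ell$ is constant. By (G1) it contains no vertex other than $c_4$. One of the three planes $(\ell,c_i)$, $i\leq3$, differs from the other two. By Lemma~\ref{lem:rotation}, $\ell$ is then the altitude from $c_4$, and an edge of the opposite face subtends a right angle at its foot. This contradicts (G3).

(3) Suppose that an automorphism $\sigma$ of $F$ over $K_1K_2K_3$ moves $x$. It preserves $K_4$, so by~\eqref{eq:bary} we have $\sigma x-x=bw_4$ with $0\neq b\in K_4$. From $r_1(\sigma x)=r_1(x)$ we get $2w_4\cdot(x-c_1)=-b\,w_4\cdot w_4\in K_4$, against (2).
\end{proof}

\subsection{Poles}

A \emph{pole of $t_i$} is a valuation of $F$, trivial on $K_i$, at which $x$ is unbounded. By Lemma~\ref{lem:basic}(1), for each $j\neq i$ there is a pole of $t_i$ at which $r_j$ is unbounded.

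Consider a pole of $t_i$, with $\tau$ and $s$ as in Fact~\ref{fact:puiseux}, and let $j\neq i$. If $\tau\in K_j\cup\{\infty\}$ then $s\in K_j$ and $\partial_j$ acts coefficientwise. Otherwise the $t_k$, $k\neq j$, have algebraically independent residues, so the valuation is trivial on $K_j$. The second case occurs for at most one $j$, because $x$ is integral over any three of $r_1,\dots,r_4$. This leaves two possibilities.
\begin{itemize}
\item $\tau\in\CC\cup\{\infty\}$. We call the pole \emph{fixed}.
\item $\tau\in F_j\setminus\CC$ for some $j\neq i$. Equivalently, the valuation is also a pole of $t_j$. We call it \emph{movable of type $\{i,j\}$}.
\end{itemize}

Write $x=As^{-m}+\cdots$ with $m>0$ and $0\neq A\in K_i^3$. We call $A$ the \emph{leading vector}. It is isotropic, since $r_i$ is bounded. The coefficient of $s^{-m}$ in $r_j$ is
\[
A_j:=-2A\cdot(c_j-c_i)\in K_j .
\]
We have $A=\sum_{j\neq i}A_jw_j$, so each of these three coefficients is algebraic over the other two. If $A_j=0$ for some $j\neq i$, then $A$ is a multiple of one of the vectors $n^\pm$ of the edge $c_ic_j$. The other two coefficients are then non-zero with constant ratio, whence $A\in F_j^3$. This applies to every movable pole.

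Conjugating a pole of $t_i$ gives a pole of $t_i$ of the same kind, with leading vector $\bar A$. Since $A\cdot\bar A\neq0$, we have $A\times\bar A\neq0$.

\begin{lemma}\label{lem:one-variable}
The leading vector of a pole of $t_i$ lies in $F_j^3$ for some $j\neq i$.
\end{lemma}
\begin{proof}
Suppose not. We may assume that we have a fixed pole of $t_4$ whose leading vector $A$ depends on both $t_1$ and $t_2$. Since $A$ is algebraic over $\CC(A_1,A_2)$, we have $A_2\notin K_1$ and $A_1\notin K_2$. In particular $A_1/A_2\notin K_2$.

By~\eqref{eq:bary}, $\sum_i\lambda_i(x)\partial_3r_i=0$. Let $s^\beta$ be the lowest power occurring in $\partial_3r_1$, $\partial_3r_2$ or $\partial_3r_4$, and let $f_1\in K_1$, $f_2\in K_2$ and $f_4$ be its coefficients in these series. Then
\begin{equation}\label{eq:linear}
(w_1\cdot A)f_1+(w_2\cdot A)f_2+(w_4\cdot A)f_4=0 .
\end{equation}
The direction of $A$ is not constant, so $w_4\cdot A\neq0$. Hence $(f_1,f_2)\neq(0,0)$.

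Let $\nu\in\CC^3$ be isotropic with $w_4\cdot\nu=0$. The map $y\mapsto\nu\cdot y$ is the orthogonal projection of $\RR^3$ to the plane $c_1c_2c_3$, followed by a similarity onto $\CC$. Put $z_i=\nu\cdot c_i$ and
\[
\kappa=\frac{z_1-z_4}{z_2-z_4},\qquad \mu=\frac{z_1-z_3}{z_2-z_3}=-\frac{w_2\cdot\nu}{w_1\cdot\nu}.
\]
The last equality follows from $\sum_iw_i=0$ and $\sum_i(w_i\cdot\nu)z_i=-\frac12\nu\cdot\nu=0$. By (G3), the numbers $\kappa/\bar\kappa$ and $\mu/\bar\mu$ are multiplicatively independent.

Apply Fact~\ref{fact:puiseux}(1) to a rational parameter of the conic of isotropic directions. We get a valuation $v$, trivial on $K_2$, whose residue map $\operatorname{res}$ sends the direction of $A$ to that of $\nu$. Then $\operatorname{res}A_1=\kappa A_2$. Since $A_1$ and $A_2$ are both transcendental over $F_{34}$, the valuation $v$ is also trivial on $K_1$.

We check that $f_4$ is bounded at $v$. If $f_4\neq0$ then $\beta=0$ and $f_4=\partial_3r_4$. In that case $\partial_3A_1=\partial_3A_2=0$, so $A_1\in F_2$ and $A_2\in F_1$. Hence $\operatorname{res}t_2\in F_1$, and by Fact~\ref{fact:puiseux}(3) the derivation $\partial_3$ preserves boundedness at $v$. By~\eqref{eq:edge}, one of the coordinates $u^\pm$ of the edge $c_1c_2$ is bounded at $v$. It is an affine combination of $r_1,\dots,r_4$ in which $r_4$ has coefficient $n^\pm\cdot w_4\neq0$. Applying $\partial_3$ shows that $\partial_3r_4$ is bounded.

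Taking residues in~\eqref{eq:linear} now gives $\operatorname{res}f_1=\mu f_2$. In particular $f_1\neq0$. Let $\Phi$ be an irreducible polynomial over $F_{34}$ with $\Phi(A_1,f_1)=0$. Then $\Phi(\kappa A_2,\mu f_2)=0$. The same argument with $\bar\nu$ gives $\Phi(\bar\kappa A_2,\bar\mu f_2)=0$. So $\Phi(\kappa X,\mu Y)$ and $\Phi(\bar\kappa X,\bar\mu Y)$ are proportional. By multiplicative independence $\Phi$ is a monomial, which contradicts $A_1f_1\neq0$.
\end{proof}

This allows us to strengthen Lemma~\ref{lem:basic}(2).

\begin{lemma}\label{lem:planar}
No non-zero $n\in K_4^3$ orthogonal to $c_2-c_1$ satisfies $n\cdot x\in K_4$.
\end{lemma}
\begin{proof}
Such an $n$ would be orthogonal to the leading vectors $A$ and $\bar A$ of a pole of $t_4$ and its conjugate. So it would be a $K_4$-multiple of $A\times\bar A$. Now apply Lemmas~\ref{lem:one-variable} and~\ref{lem:basic}(2).
\end{proof}

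\begin{proposition}\label{prop:fixed}
Every pole is fixed.
\end{proposition}
\begin{proof}
Suppose that there is a movable pole of type $\{1,2\}$. We use the coordinates of the edge $c_1c_2$. At such a pole $h$ and $u^+u^-$ are bounded, so $|u^\varepsilon|<1$ for exactly one $\varepsilon\in\{+,-\}$, the \emph{sign} of the pole. Both $r_3$ and $r_4$ are unbounded, and by~\eqref{eq:bary} the residue of $r_3/r_4$ is
\[
\omega^\varepsilon=-\frac{n^\varepsilon\cdot w_4}{n^\varepsilon\cdot w_3}.
\]
By (G2), $\omega^+/\omega^-$ is not a root of unity.

\begin{claim}\label{claim:cross}
Let $v$ be a pole of type $\{1,2\}$. Let $A$ be the leading vector of a pole of $t_4$ that is fixed or of type $\{3,4\}$. Then $A$ is a multiple of $n^\varepsilon$ for some $\varepsilon$. Moreover, some pole of type $\{1,2\}$ and sign $\varepsilon$ agrees with $v$ on $K_4$.
\end{claim}
\begin{proof}
Put $k=F_{23}$. The pole of $t_4$ gives an embedding $F\subseteq K_4\Pui{z}$ under which $K_1\subseteq k\Pui{z}$ and $K_2\subseteq F_{13}\Pui{z}$. Viewed as a pole of $t_1$, the valuation $v$ gives $K_4\subseteq k\Pui{s}$, where $s=t_1-\tau$ and $\tau\in F_2\setminus\CC$. As $\tau$ is transcendental over $F_3$, Hensel's lemma shows that $F_{13}\subseteq k[[s]]$.

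The composite embedding $F\subseteq k\Pui{s}\Pui{z}$ therefore sends $K_1$, $K_2$ and $K_4$ into $R_k$. By Lemma~\ref{lem:basic}(3) the coordinates of $x$ lie in the fraction field of $R_k$. They are integral over $R_k$, so they belong to it.

Restrict the $s$-adic valuation of $R_k$ to $K_1K_2K_4$ and extend it to $F$. The result is trivial on $K_1$ and $K_2$, and agrees with $v$ on $K_4$. So $r_4$ is unbounded, and we have a pole of type $\{1,2\}$. Let $\varepsilon$ be its sign.

Every coefficient of $u^\varepsilon$, as a series in $z$, is divisible by a positive power of $s$. In particular $|n^\varepsilon\cdot A|<1$ at $v$. By Lemma~\ref{lem:one-variable} this element lies in some $F_j$, on which $v$ is trivial. So $n^\varepsilon\cdot A=0$, and $A$ is a multiple of $n^\varepsilon$.
\end{proof}

Opposite edges are not parallel, so the claim shows that complementary types cannot both occur.

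We show next that $t_4$ has a fixed pole. Otherwise, the poles of $t_4$ at which $r_1$ and $r_2$ are unbounded have types $\{2,4\}$ and $\{1,4\}$ respectively. Then none of the types $\{3,4\}$, $\{1,3\}$, $\{2,3\}$ occurs, so $t_3$ has a fixed pole. By Claim~\ref{claim:cross} its leading vector is orthogonal to both $c_2-c_1$ and $c_4-c_1$, which is impossible. In the same way, $t_3$ has a fixed pole.

Apply the claim to a fixed pole of $t_4$ or to its conjugate. It lets us give a pole of type $\{1,2\}$ either sign without changing it on $K_4$. Using $t_3$, we can do the same without changing it on $K_3$.

Start with any pole of type $\{1,2\}$, expanded as a pole of $t_1$. Its leading vector lies in $F_2^3$, so $r_4/y$ has residue $1$ for some $y\in F_{12}=K_3\cap K_4$. Make the sign $+$ while preserving the valuation on $K_4$, and then make it $-$ while preserving the valuation on $K_3$. This multiplies the residue of $r_4/y$ by $\omega^+/\omega^-$. Iterating, we get infinitely many inequivalent valuations of the finite extension $\CC(t_1,\dots,t_4,y,r_4)$ of $\CC(t_1,\dots,t_4)$. They agree on $F_{12}$ and are trivial on $K_1$. So on $\CC(t_1,\dots,t_4)$ they are all given by the same irreducible polynomial in $t_1,t_2$. But a valuation has only finitely many extensions to a finite field extension.
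\end{proof}

\subsection{Separation of variables}

\begin{proposition}\label{prop:split}
The coordinates of $x$ lie in $K_1K_2$.
\end{proposition}
\begin{proof}
Suppose that an automorphism $\sigma$ of $F$ over $K_1K_2$ moves $x$. Then
\begin{equation}\label{eq:mirror}
\xi:=\sigma x-x=aw_3+bw_4,\qquad 2(x-c_1)\cdot\xi+\xi\cdot\xi=0,
\end{equation}
with $a\in K_3$ and $b\in K_4$. By Lemma~\ref{lem:planar} we have $a\notin K_4$, and symmetrically $b\notin K_3$. Put $k=F_{12}$. Thus $a$ and $b$ are algebraically independent over $k$, and $K_3$ and $K_4$ are the algebraic closures of $k(a)$ and $k(b)$.

\begin{claim}\label{claim:opposite}
The coordinates of $x$ lie in $K_3K_4$.
\end{claim}
\begin{proof}
Use the coordinates of the edge $c_3c_4$, and put $\xi^\pm=n^\pm\cdot\xi$ and $P=u^+u^-$. Up to non-zero constants $\xi^\pm=a-\kappa^\pm b$, where $\kappa^\pm\in\CC^*$. By (G4), $\kappa^+/\kappa^-$ is not a root of unity.

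Suppose that an automorphism $\rho$ of $F$ over $K_3K_4$ moves $x$. By~\eqref{eq:edge} and~\eqref{eq:mirror}, it fixes $h$ and the sum and product of $\xi^-u^+$ and $\xi^+u^-$. So it interchanges these two elements, and
\[
\xi^-u^+\rho(u^+)=\xi^+P,\qquad \xi^+u^-\rho(u^-)=\xi^-P .
\]
For each sign, take a valuation trivial on $K_4$ at which $a$ has residue $\kappa^\pm b$. It is trivial on $K_3$, as is its composite with $\rho$. By Proposition~\ref{prop:fixed}, both $x$ and $\rho x$ are bounded. Hence $P$ has residue $0$.

Fix square roots of $r_3$ and $r_4$. By~\eqref{eq:edge}, the residue of $\sqrt{r_3}$ is $\epsilon^\pm\sqrt{r_4}+d^\pm$, with $\epsilon^\pm\in\{1,-1\}$ and $d^\pm\in\{L,-L\}$. Let $\Phi=\sum_j\Phi_j(Y)X^j$ be an irreducible polynomial over $k$ with $\Phi(a,\sqrt{r_3})=0$. The two polynomials $\Phi(\kappa^\pm X,\epsilon^\pm Y+d^\pm)$ vanish at $(b,\sqrt{r_4})$, so they are proportional. Comparing the leading coefficients of the $\Phi_j$, we see that $(\kappa^+/\kappa^-)^{2j}$ is the same for all $j$ with $\Phi_j\neq0$. So there is only one such $j$. Then $r_3\in k$, against Lemma~\ref{lem:basic}(1).
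\end{proof}

For the rest of the proof let $e$ be the unit vector along $c_2-c_1$. Since $\xi\cdot\xi\neq0$, equation~\eqref{eq:mirror} lets us write
\[
x-c_1=he-\tfrac12\xi+Y\,e\times\xi\qquad(h,Y\in F).
\]
If $Y\in K_4$, then a non-zero $n\in K_4^3$ orthogonal to $e$ and to $-\frac12w_3+Y\,e\times w_3$ would contradict Lemma~\ref{lem:planar}. So there is a valuation $v$, trivial on $K_4$, with $|Y|>1$. At $v$ we have $|x|>|\xi|=\max(|a|,1)$. Thus $v$ is a pole of $t_4$, necessarily fixed. By~\eqref{eq:mirror}, its leading vector $A$ is orthogonal to the leading coefficient of $\xi$.

\begin{claim}\label{claim:unit}
We have $|a|=1$ at $v$.
\end{claim}
\begin{proof}
Otherwise $A$ is orthogonal to $w_3$ or to $w_4$. By (G1) neither is parallel to $c_3-c_4$, so $A_3\neq0$. Hence $|r_3|=|x|>\max(|a|,1)$.

The restriction of $v$ to $K_3$ comes from an embedding $K_3\subseteq k\Pui{s}$ with $s=a^{\pm1}$. Embed $K_4\subseteq k\Pui{z}$ with $z=b^{\pm1}$, using the same sign. By linear disjointness over $k$, this embeds $K_3K_4$ in the fraction field of $R_k$. Give that field the valuation by total degree in $s$ and $z$. By Claim~\ref{claim:opposite} it applies to $x$.

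The leading terms of $r_3$ and $r_4$ cannot cancel, so for this valuation
\[
|x|\geq|r_3-r_4|\geq|r_3|>\max(|\xi|,1).
\]
Let $X\neq0$ be the initial form of $x$, a vector over some field $k(a^{1/N},b^{1/N})$. The inequalities and~\eqref{eq:mirror} give $X\cdot X=0$ and $X\cdot\xi=0$. So $X=\alpha e+\beta\,e\times\xi$, with $\beta\neq0$ and $\alpha^2=-\beta^2\,\xi\cdot\xi$. Hence $\xi\cdot\xi$ is a square in $k(a^{1/N},b^{1/N})$. This is false, since it is a constant multiple of $(a-\gamma b)(a-\bar\gamma b)$ with $\gamma\in\CC\setminus\RR$.
\end{proof}

Let $a_0\in k^*$ be the residue of $a$ at $v$. Then $a_0(w_3\cdot A)+b(w_4\cdot A)=0$, and the two dot products are not both zero. By Lemma~\ref{lem:one-variable}, and because $b\notin k$, we get $b/a_0\in F_3$. The symmetric argument shows that $a=y\chi$ with $y\in k$ and $\chi\in F_4\setminus\CC$. Then $a_0/y\in\CC^*$, so $b=y\varphi$ with $0\neq\varphi\in F_3$. Now~\eqref{eq:mirror} reads
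\[
2(x-c_1)\cdot\xi_0+y\,\xi_0\cdot\xi_0=0,\qquad \xi_0=\chi w_3+\varphi w_4 .
\]
Expand at a pole of $t_1$, where $x=Bs^{-m}+\cdots$. The coefficient of $s^{-m}$ gives $2B\cdot\xi_0+y_0\,\xi_0\cdot\xi_0=0$ with $y_0\in F_2$. By Lemma~\ref{lem:one-variable}, and the symmetry between $3$ and $4$, we may assume that $B\in K_4^3$. Since $\chi$ is transcendental over $K_4$, we get $y_0=0$ and then $B\cdot w_3=B\cdot w_4=0$. This is impossible for an isotropic vector.
\end{proof}

\subsection{Conjugate poles}

Consider a pole of $t_i$ with leading vector $A$. Call an index $j\neq i$ \emph{regular} for it if $A_j\neq0$ and $A\in K_j^3$. By Lemma~\ref{lem:one-variable} and the remarks preceding it, exactly one of the following holds.
\begin{enumerate}[(a)]
\item All three indices are regular.
\item Exactly one index $j$ is irregular, and $A\perp c_j-c_i$. In this case $A\times\bar A$ is parallel to $c_j-c_i$.
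\item Exactly one index is irregular, and the direction of $A$ is not constant.
\end{enumerate}

\begin{lemma}\label{lem:corner}
Suppose that $2$ is regular for a pole of $t_1$ with leading vector $A$, and that $1$ is regular for some pole of $t_2$. Then $A\times\bar A$ is orthogonal to $c_2-c_1$, and the pole of $t_1$ is of kind \textup{(a)}.
\end{lemma}
\begin{proof}
Put $k=F_{34}$. The two poles give embeddings $K_2\subseteq k\Pui{s}$ and $K_1\subseteq k\Pui{z}$, and hence an embedding of $K_1K_2$ in the fraction field of $R_k$. By Proposition~\ref{prop:fixed}, $x$ is bounded at every valuation trivial on $K_1$ and $K_2$. So it is integral over the ring that these fields generate. With Proposition~\ref{prop:split} this gives $x\in R_k^3$. By regularity, the lowest term of $x$ in $s$ is $As^{-m}$ and its lowest term in $z$ is $A'z^{-m'}$, where $A,A'\in k^3$.

Use the coordinates of the edge $c_1c_2$. The elements $\alpha=e\cdot A$ and $\alpha'=e\cdot A'$ are non-zero. Write
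\[
n^+\cdot A=\alpha\psi,\qquad n^-\cdot A=-\alpha/\psi .
\]
Then $\psi=\psi(A)\in k^*$ determines the direction of $A$. Define $\psi(A')$ likewise.

Consider Newton polygons in $R_k$, that is, convex hulls of supports with the positive quadrant added. By~\eqref{eq:edge}, the polygon of $u^+u^-$ has a single compact edge, and the terms on it are $-(\alpha s^{-m}+\alpha'z^{-m'})^2$. Polygons add under multiplication. So the polygon of each $u^\pm$ has a single compact edge too, which must join $(-m,0)$ to $(0,-m')$.

For a sufficiently divisible $N$ put $y=(-\alpha'z^{-m'}/\alpha s^{-m})^{1/N}$. The terms of $u^+$ and $u^-$ on this edge are
\[
\alpha\psi\,s^{-m}U^+(y)\qquad\text{and}\qquad-\alpha\psi^{-1}s^{-m}U^-(y),
\]
where $U^\pm=\sum_lU^\pm_ly^l$ are polynomials of degree $N$ with constant term $1$, and $U^+U^-=(1-y^N)^2$. Hence $U^\pm\in\CC[y]$, and $U^+_N$ is a root of unity. The coefficient of $z^{-m'}$ gives
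\begin{equation}\label{eq:root}
\psi(A')=-U^+_N\,\psi(A).
\end{equation}

The same reasoning applies to the conjugate pole of $t_1$, with the same pole of $t_2$. As $\psi(\bar A)=-1/\bar\psi$, we find that $\psi\bar\psi$ is a root of unity. It is a positive element of a real closed field, so $\psi\bar\psi=1$. Therefore
\[
(n^+\cdot A)(n^-\cdot\bar A)=(n^-\cdot A)(n^+\cdot\bar A),
\]
which says that $e\cdot(A\times\bar A)=0$. By (G1) this also excludes kind (b).

It remains to exclude kind (c), where $\psi\notin\CC$. By symmetry assume that $\psi\notin K_3$. We have
\[
r_3=r_1+\delta h+\gamma u^++\bar\gamma u^-+\text{const},
\]
where $\gamma\in\CC^*$, and $\delta=-2e\cdot(c_3-c_1)$ is a non-zero real number by (G1). Put $Q(X)=\gamma X^2+\delta X-\bar\gamma$. The coefficient of $s^{-m}$ in $r_3$ is $\alpha Q(\psi)/\psi$. By~\eqref{eq:edge} and~\eqref{eq:root}, that of $z^{-m'}$ is $\alpha'\tilde Q(\psi)/\psi$ for a non-zero $\tilde Q\in\CC[X]$. For $0<l<N$, the coefficient of the monomial corresponding to $s^{-m}y^l$ has $N$-th power
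\[
\pm\,\alpha^{N-l}(\alpha')^{l}\,\bigl(\gamma U_l^+\psi-\bar\gamma U_l^-\psi^{-1}\bigr)^N .
\]
All coefficients of $r_3$ lie in $K_3$. Eliminating $\alpha$ and $\alpha'$, we obtain
\[
\frac{(\gamma U_l^+\psi^2-\bar\gamma U_l^-)^N}{Q(\psi)^{N-l}\,\tilde Q(\psi)^l}\in K_3 .
\]
Since $\psi$ is transcendental over $K_3$, both roots of $Q$ are roots of $\gamma U_l^+X^2-\bar\gamma U_l^-$. They are distinct and have non-zero sum, so $U_l^+=U_l^-=0$.

Thus $U^+=1+U_N^+y^N$. As it divides $(1-y^N)^2$, we have $U^+_N=-1$, and~\eqref{eq:root} gives $\psi(A')=\psi(A)$. The conjugate pole gives $\psi(A')=\psi(\bar A)$ in the same way. This contradicts $A\times\bar A\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no-net}]
Suppose first that some pole has an irregular index, say that $2$ is irregular for a pole of $t_1$. Then $3$ and $4$ are regular for it. By Lemma~\ref{lem:corner}, the index $1$ is irregular for every pole of $t_3$ and every pole of $t_4$. Hence $4$ is regular for the former and $3$ for the latter. Lemma~\ref{lem:corner} now says that these poles are of kind (a), a contradiction.

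So all poles are of kind (a). Let $A$ be the leading vector of a pole of $t_1$. By Lemma~\ref{lem:corner}, the non-zero vector $A\times\bar A$ is orthogonal to $c_2-c_1$, $c_3-c_1$ and $c_4-c_1$. This is impossible.
\end{proof}

We can now derive the covering theorem.

\begin{theorem}\label{thm:main}
There is a non-zero polynomial $\Delta$ in twelve variables, with integer coefficients, such that $\RR^3$ is the union of sprays centered at $c_1,c_2,c_3,c_4$ whenever $\Delta(c_1,c_2,c_3,c_4)\neq0$. The same conclusion holds for every generic tetrahedron. In particular the least number of sprays that cover $\RR^3$ is four, and the centers can be taken in $\mathbb{Z}^3$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:families}, the set of $c\in\RR^{12}$ that admit a net is semialgebraic over $\QQ$. By Theorem~\ref{thm:no-net} it contains no generic tetrahedron, so by Lemma~\ref{lem:dense} it has empty interior. It therefore lies in the zero set of a non-zero integer polynomial $\Delta$. Now apply Proposition~\ref{prop:cover}. Three sprays do not suffice by~\cite{sch12}, and $\Delta$ does not vanish on all of $\mathbb{Z}^{12}$.
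\end{proof}

\section{Towards a classification of the exceptional tetrahedra}\label{sec:conj}

Theorem~\ref{thm:main} does not identify all the tetrahedra that admit a net. For instance the regular tetrahedron fails (G1), and our proof does not apply to it.

If the vertices lie on three concurrent and pairwise orthogonal lines, then the map of Example~\ref{ex:tripod} produces a net, after one variable is replaced by a sum of two. Conversely, Lemma~\ref{lem:rotation} forces this configuration whenever there is a net in which some $r_i$ is independent of two of the variables. We expect that there are no other examples.

\begin{conjecture}
A tetrahedron admits a net if and only if its vertices lie on three concurrent and pairwise orthogonal lines.
\end{conjecture}

By Proposition~\ref{prop:cover}, the conjecture would give coverings in ZFC for all the remaining tetrahedra.

\end{document}
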